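\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{D}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kato}{\mathrm{k}}
\newcommand{\dist}{\mathsf d}
\newcommand{\di}{\mathop{}\!\mathrm{d}}

\title[A short proof of torus stability]{A short proof of torus stability under a Kato bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carron, Mondello and Tewodrose proved that a closed $n$-manifold with first Betti number $n$ and small Kato constant is Gromov--Hausdorff close to a flat torus, and that it is diffeomorphic to a torus if it also satisfies a strong Kato bound. We give a short proof of both results which uses no limit space and no Reifenberg theorem. It also shows that the strong Kato bound can be dropped.
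\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bochner, flat tori are the only closed $n$-manifolds with non-negative Ricci curvature and first Betti number $n$. Gromov conjectured that this rigidity is stable, and Colding \cite{Col} and Cheeger--Colding \cite{CC} confirmed it: if $(M^n,g)$ has diameter $D$, $b_1(M)=n$ and $\Ric\ge-\delta(n)D^{-2}g$, then $M$ is diffeomorphic to a torus. Gallot \cite{Gallot} gave an account of this result based on the Albanese map.

The pointwise curvature bound can be relaxed to a bound on heat averages. Let $\Ric_-\ge0$ be the negative part of the lowest eigenvalue of the Ricci tensor, and let $\Delta=\tr\nabla^2$.

\begin{D}
For a closed Riemannian manifold $(M^n,g)$ of diameter $D$ and $T>0$, put
\[
\kato_T(M,g)=\sup_{x\in M}\int_0^T\big(e^{t\Delta}\Ric_-\big)(x)\di t .
\]
The scale-invariant number $\kato_{D^2}(M,g)$ is called the Kato constant.
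\end{D}

Rose \cite{Rose} and Carron \cite{Carron} showed that a small Kato constant forces $b_1(M)\le n$. Carron, Mondello and Tewodrose \cite{CMT} settled the equality case in two theorems, the first of which is the following. An $\eta$-almost isometry is a Borel map which changes distances by at most $\eta$ and has $\eta$-dense image.

\begin{thmA}\label{A}
Given $n$ and $\eps\in(0,1)$, there is $\delta(n,\eps)>0$ with the following property. If $(M^n,g)$ is closed with diameter $D$, $b_1(M)=n$ and $\kato_{D^2}(M,g)\le\delta(n,\eps)$, then there is an $\eps D$-almost isometry from $M$ to a flat torus.
\end{thmA}

Their second theorem says that $M$ is diffeomorphic to a torus under an additional \emph{strong Kato bound}. This means that $\kato_{tD^2}(M,g)\le\varphi(t)$ on $(0,1]$ for a non-decreasing $\varphi$ with $\int_0^1\sqrt{\varphi(t)}\di t/t<\infty$, and $\delta$ then depends on $\varphi$. We prove it without this assumption.

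\begin{thmA}\label{B}
Given $n$, there is $\delta(n)>0$ with the following property. If $(M^n,g)$ is closed with diameter $D$, $b_1(M)=n$ and $\kato_{D^2}(M,g)\le\delta(n)$, then the Albanese map is a diffeomorphism from $M$ onto a torus.
\end{thmA}

\begin{rem}
Since $\Ric\ge-\delta D^{-2}g$ implies $\kato_{D^2}\le\delta$, Theorem \ref{B} contains the theorem of Colding and Cheeger--Colding. A remark in \cite{CMT} adds a uniform bi-H\"older estimate under the strong Kato bound. We do not address that refinement.
\end{rem}

The proofs in \cite{CMT} rest on the theory of Kato limit spaces \cite{CMT1,CMT2}, and in particular on a version of the canonical Reifenberg theorem of Cheeger, Jiang and Naber \cite{CJN}. Another route is to combine the time change of \cite{CMT3} with torus stability for $\mathrm{RCD}(K,N)$ spaces \cite{MMP}. This gives Theorem \ref{A} for a finite cover and relies on the structure theory of these spaces. It does not give Theorem \ref{B}: the topological part of \cite{MMP} requires $N=b_1$, while the time change gives $N>n$.

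Beyond textbook material, we quote only two results: the Li--Yau heat kernel bounds and the Steinitz lemma on rearranging vector sums. A time change first turns the Kato bound into a pointwise bound on a weighted manifold with small potential. Let $u$ be the lift of the Albanese map to the free abelian cover. The Laplacian comparison theorem shows that $u$ almost preserves bounded distances, and the Steinitz lemma excludes distant points with nearby images. This proves Theorem \ref{A}. It follows that balls in the cover have almost Euclidean volume, so the heat kernel $H$ is almost Euclidean at every small scale.

The Reifenberg theorem is then replaced by one observation. If $z$ is a midpoint of $x$ and $y$, the $L^2$ norm of
\[
H_t(x,\cdot)+H_t(y,\cdot)-2H_t(z,\cdot)
\]
is determined by the values of $H_{2t}$ at these three points, so it is almost the same as in $\R^n$. Hence harmonic functions of slow growth are almost affine along geodesics, and this prevents $u$ from having a critical point.

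Several ingredients are borrowed, and we prove them in the form we need. The time change comes from \cite{CMT3}. The volume comparison for a bounded potential is due to Wei and Wylie \cite{WW}, and to Yang \cite{Yang} with the Euclidean exponent. Section \ref{sec:alb} follows \cite{Gallot,CMT}. In \cite{CMT} one also finds the function $\dist(x,\cdot)^2-|u-u(x)|^2$, on a limit space, and the comparison of $H$ with a Gaussian subsolution after Cheeger and Yau \cite{CY}. Mapping a manifold into $L^2$ by its heat kernel goes back to \cite{BBG}. Rescaling where a growth rate between $1$ and $2$ is extremal is a standard device, as in \cite{Simon}, and the same gap underlies the transformation theorem of \cite{CJN}. To our knowledge, the three-point argument, the use of the Steinitz lemma and the removal of the strong Kato bound are new.

Manifolds are connected and $n\ge2$, the case of the circle being trivial. The letters $C$ and $c$ denote positive constants depending only on $n$. We write $\nu_g$ for the Riemannian measure, $\dist_x=\dist(x,\cdot)$, and $\omega_n$ for the volume of the Euclidean unit ball.

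\section{The Kato bound and comparison geometry}

\begin{D}
Let $\kappa\in(0,1/100]$. A \emph{$\kappa$-manifold} is a triple $(X^n,g,f)$, where $(X,g)$ is a Riemannian covering (possibly trivial) of a closed manifold, $f$ is the lift of a smooth function, and
\begin{equation}\label{eq:BE}
|f|\le\kappa,\qquad \Ric+\nabla^2f-\kappa^{-1}\,df\otimes df\ge-\kappa g .
\end{equation}
It carries the measure $\mu=e^{-f}\nu_g$ and the operator $L=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, with semigroup $P_t=e^{tL}$ and heat kernel $H_t$ relative to $\mu$. A function $v$ is called harmonic if $Lv=0$.
\end{D}

\subsection{Time change}

\begin{prop}\label{prop:time}
Let $(M^n,g_0)$ be closed with $\kato_1(M,g_0)\le\delta$, and suppose that $\kappa:=16n^2\delta\in(0,1/100]$. There is a smooth $h\colon M\to[-6\delta,0]$ such that $(M,e^{2h}g_0,(n-2)h)$ is a $\kappa$-manifold.
\end{prop}

\begin{proof}
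Here $\Delta$, $\Ric_-$ and norms refer to $g_0$. Choose a smooth $V$ with $\Ric_-\le V\le\Ric_-+\delta$, and let $\psi=\int_0^\infty e^{-t}e^{t\Delta}V\di t$, so that $-\Delta\psi=V-\psi$. The integral of $e^{t\Delta}V$ over any time interval of length one is at most $2\delta$, hence $0\le\psi\le4\delta$. The function
\[
h=8\delta\log\frac{4\delta+\psi}{8\delta}
\]
takes values in $[-6\delta,0]$ and satisfies
\[
-\Delta h=\frac{8\delta}{4\delta+\psi}(V-\psi)+\frac{|dh|^2}{8\delta}\ge V-8\delta+\frac{|dh|^2}{8\delta}.
\]
For $g=e^{2h}g_0$ and $f=(n-2)h$, the conformal change formulas give
\begin{align*}
\Ric_g+\nabla_g^2f&=\Ric_{g_0}-(\Delta h)g_0-(n-2)\,dh\otimes dh\\
&\ge-8\delta g_0+\frac1{16\delta}\,dh\otimes dh\ \ge\ -\kappa g+\kappa^{-1}df\otimes df .
\end{align*}
Finally, $|f|\le6n\delta\le\kappa$.
\end{proof}

\subsection{Laplacian and volume comparison}

\begin{prop}\label{prop:comp}
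Let $x$ be a point of a $\kappa$-manifold. Then, in the sense of distributions,
\begin{equation}\label{eq:lap}
L\dist_x^2\le2n+2\kappa+\kappa\dist_x^2 .
\end{equation}
Moreover, for $0<r\le R$,
\begin{equation}\label{eq:vol}
\frac{\mu(B_R(x))}{R^n}\le e^{\kappa(4+R^2)}\frac{\mu(B_r(x))}{r^n},\qquad
\mu(B_R(x))\le e^{\kappa(5+R^2)}\omega_nR^n .
\end{equation}
\end{prop}

\begin{proof}
Write $\mu=J\di r\di\theta$ in polar coordinates at $x$, with $J=0$ beyond the cut locus. Along a minimizing geodesic, let $m=J'/J=L\dist_x$, so that $\Delta\dist_x=m+f'$. The Riccati inequality and \eqref{eq:BE} give
\[
m'\le-\frac{(m+f')^2}{n-1}-\frac{(f')^2}{\kappa}+\kappa .
\]
Using $2a-a^2/(n-1)\le n-1$ with $a=r(m+f')$, we obtain
\[
(r^2m)'\le n-1-2rf'-\kappa^{-1}(rf')^2+\kappa r^2 .
\]
The two terms containing $f'$ add up to at most $\kappa$. Thus $rm\le n-1+\kappa+\kappa r^2/3$. This proves \eqref{eq:lap}, since the cut locus contributes a non-positive measure.

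Now discard the term $-\kappa^{-1}(rf')^2$ instead. With $\bar f(r)=r^{-1}\int_0^rf$, integration gives $m\le(n-1)/r-2\bar f'+\kappa r/3$. So $r^{1-n}J\,e^{2\bar f-\kappa r^2/6}$ is non-increasing. As $|\bar f|\le\kappa$, we have
\[
J(sR/r)\le e^{\kappa(4+R^2)}(R/r)^{n-1}J(s)\qquad\text{for }0<s\le r .
\]
Integrating in $s$ and $\theta$ gives the first inequality in \eqref{eq:vol}, and letting $r\to0$ gives the second.
\end{proof}

\subsection{Heat kernel bounds}

A $\kappa$-manifold is complete and satisfies $\Ric+\nabla^2f-df\otimes df\ge-g$, which is the curvature-dimension condition with parameters $(-1,n+1)$. The Gaussian bounds of Li and Yau \cite{LY} hold under this condition; see \cite[Theorem 1.2 and Corollary 1.2]{JLZ}. They state that, for $0<t\le1$,
\begin{equation}\label{eq:LY}
H_t(x,y)\ge\frac{c\,e^{-\dist(x,y)^2/3t}}{\mu(B_{\sqrt t}(y))},\qquad
H_t(x,y)+\sqrt t\,|\nabla_yH_t(x,y)|\le\frac{C\,e^{-\dist(x,y)^2/5t}}{\mu(B_{\sqrt t}(y))}.
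\end{equation}
We record three standard consequences.

First, \eqref{eq:vol} and \eqref{eq:LY} give $(P_t\dist_x^2)(x)\le C$ for $t\le1$.

Second, they justify Duhamel's formula for functions which, together with their first derivatives, grow at most polynomially. If $w_s$ is such a function, locally Lipschitz, and $(\partial_s-L)w_s\le\phi_s$ in the sense of distributions with $\phi_s$ of polynomial growth, then $w_t\le P_tw_0+\int_0^tP_{t-s}\phi_s\di s$ for $t\le1$. In particular, for functions independent of time,
\begin{equation}\label{eq:Duh}
Lw\le\phi\quad\Longrightarrow\quad P_tw\le w+\int_0^tP_s\phi\di s .
\end{equation}
Thus $P_tv=v$ for every Lipschitz harmonic $v$. Likewise, $P_t$ commutes with lifting bounded smooth functions to a cover.

Third, if $X$ is closed with diameter at most $3$, then
\begin{equation}\label{eq:closed}
H_1\ge\frac{c}{\mu(X)},\qquad H_t\le\frac{Ct^{-n/2}}{\mu(X)}\quad(0<t\le1).
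\end{equation}
By the lower bound, $P_1$ contracts the supremum norm of functions of mean zero by a factor $1-c$. So the first non-zero eigenvalue of $-L$ is at least $c$.

\section{Almost rigidity of the heat kernel}\label{sec:rig}

We shall often consider a sequence of $\kappa$-manifolds with $\kappa\to0$, and omit the index. Statements are then meant for all large indices. The symbol $o(1)$ denotes a quantity which tends to zero along the sequence, uniformly in the points involved. Radii, times and other parameters are held fixed in this limit.

In this section we assume that the sequence satisfies
\begin{equation}\label{eq:V}\tag{V}
\mu(B_R(x))\ge(1-o(1))\,\omega_nR^n\qquad\text{for every fixed }R>0 .
\end{equation}

\subsection{The heat kernel is almost Euclidean}

Put $E_t(x,y)=(4\pi t)^{-n/2}e^{-\dist(x,y)^2/4t}$.

\begin{prop}\label{prop:heat}
Under \eqref{eq:V}, we have $H_1(x,y)=E_1(x,y)+o(1)$.
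\end{prop}

\begin{proof}
Fix $s\in(0,1]$ and write $E_t=E_t(\cdot,y)$. By \eqref{eq:V} and \eqref{eq:vol}, $\mu(B_r(y))=\omega_nr^n+o(1)$ for each $r$. The layer cake formula and dominated convergence give
\[
\int E_s\di\mu=1+o(1),\qquad\int\dist_yE_s\di\mu\le C\sqrt s+o(1).
\]
By \eqref{eq:lap},
\[
(\partial_t-L)E_t=\frac{L\dist_y^2-2n}{4t}E_t\le\kappa\,\frac{2+\dist_y^2}{4t}E_t ,
\]
and the right-hand side is $o(1)$ uniformly for $t\in[s,1+s]$. By \eqref{eq:LY} and \eqref{eq:V}, $H_1$ is bounded by $C$ and is $C$-Lipschitz in each variable. Duhamel's formula therefore gives
\[
E_{1+s}(x,y)\le(P_1E_s)(x)+o(1)\le H_1(x,y)+C\sqrt s+o(1).
\]
Since $|E_{1+s}-E_1|\le Cs$ and $s$ is arbitrary, $E_1\le H_1+o(1)$.

The positive part of $E_1-H_1(\cdot,y)$ is thus bounded both by $o(1)$ and by $E_1$, so its integral is $o(1)$. The integrals of $E_1$ and $H_1(\cdot,y)$ are $1+o(1)$ and $1$. Hence $\|E_1-H_1(\cdot,y)\|_{L^1}=o(1)$. This difference is $C$-Lipschitz, so by \eqref{eq:V} it is uniformly $o(1)$.
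\end{proof}

\subsection{A three-point estimate}

\begin{prop}\label{prop:three}
Assume \eqref{eq:V} and fix $\ell\in(0,1]$. Let $\dist(x,y)=\ell$, and let $z$ be the midpoint of a minimizing geodesic from $x$ to $y$. If $v$ is a Lipschitz harmonic function with $|v|\le\dist_x^{3/2}$ everywhere, then
\[
|v(x)+v(y)-2v(z)|\le C\ell^{7/4}+o(1).
\]
\end{prop}

\begin{proof}
Let $K=H_{1/2}(x,\cdot)+H_{1/2}(y,\cdot)-2H_{1/2}(z,\cdot)$ and $q=e^{-\ell^2/16}$. By the semigroup law and Proposition \ref{prop:heat},
\[
\|K\|_{L^2}^2=(4\pi)^{-n/2}(6-8q+2q^4)+o(1)\le\ell^4+o(1),
\]
because $6-8q+2q^4=2(1-q)^2(q^2+2q+3)\le12(\ell^2/16)^2$. Also $|K|\le Ce^{-\dist_x^2/5}$ by \eqref{eq:LY} and \eqref{eq:V}. Since $P_{1/2}v=v$, H\"older's inequality gives
\[
|v(x)+v(y)-2v(z)|=\Big|\int vK\di\mu\Big|\le\|K\|_{L^2}^{7/8}\Big(\int\dist_x^{8/3}|K|^{2/9}\di\mu\Big)^{9/16}.
\]
The last integral is at most $C$ by \eqref{eq:vol}.
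\end{proof}

\section{Albanese maps}\label{sec:alb}

In this section, $(M^n,g,f)$ is a closed $\kappa$-manifold with $b_1(M)=n$ and diameter at most $1$, and $\kappa$ is small in terms of $n$. Averages are taken with respect to $\mu$.

\subsection{Harmonic $1$-forms}

Call a $1$-form $\alpha$ harmonic if it is closed and $\operatorname{div}(e^{-f}\alpha)=0$. Each de Rham class contains exactly one such form. The weighted Bochner formula and \eqref{eq:BE} give
\begin{equation}\label{eq:Boch}
\tfrac12L|\alpha|^2\ge|\nabla\alpha|^2-\kappa|\alpha|^2 .
\end{equation}

\begin{prop}\label{prop:forms}
The harmonic $1$-forms have a basis $\alpha_1,\dots,\alpha_n$ whose pointwise Gram matrix $G=(\langle\alpha_i,\alpha_j\rangle)$ satisfies
\[
G\le\Id\ \text{ on }M,\qquad\fint_M\tr(\Id-G)\le C\kappa,\qquad\fint_M|\nabla\alpha_i|^2\le\kappa .
\]
\end{prop}

\begin{proof}
Let $\alpha$ be harmonic, let $S=\max|\alpha|^2$ be attained at $x$, and put $w=S-|\alpha|^2\ge0$. Then $Lw\le2\kappa S$, so \eqref{eq:closed} and \eqref{eq:Duh} give
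\[
c\fint_Mw\le P_1w(x)\le2\kappa S .
\]
Hence $(1-C_0\kappa)\max|\alpha|^2\le\fint_M|\alpha|^2$ with $C_0=C_0(n)$. Choose the basis so that $\fint_MG=(1-C_0\kappa)\Id$. Then $|\sum\xi_i\alpha_i|\le|\xi|$ everywhere for each $\xi\in\R^n$, which gives the first two claims. The third follows by integrating \eqref{eq:Boch}.
\end{proof}

\subsection{Construction and surjectivity}

The periods of $(\alpha_1,\dots,\alpha_n)$ define a homomorphism from $\pi_1(M)$ onto a lattice $\Gamma\subset\R^n$. Let $\widehat M\to M$ be the covering associated with its kernel. This is a $\kappa$-manifold with deck group $\Gamma$. On $\widehat M$ the forms $\alpha_i$ have primitives $u_i$, and $u=(u_1,\dots,u_n)$ satisfies
\[
Lu=0,\qquad u(\gamma.x)=u(x)+\gamma\quad(\gamma\in\Gamma).
\]
So $u$ descends to the Albanese map $\cA\colon M\to\R^n/\Gamma$, which is onto on fundamental groups. Both $u$ and $\cA$ are $1$-Lipschitz, since $G\le\Id$.

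\begin{rem}\label{rem:same}
If $(g,f)$ comes from Proposition \ref{prop:time}, then $|\alpha|_g^2\,\mu=|\alpha|_{g_0}^2\,\nu_{g_0}$ for every $1$-form $\alpha$. Thus $\cA$ is the usual Albanese map of $(M,g_0)$, up to a homothety of the target.
\end{rem}

\begin{prop}\label{prop:onto}
The maps $\cA$ and $u$ are surjective.
\end{prop}

\begin{proof}
Let $M'$ be $M$ if $M$ is orientable, and its orientation cover otherwise. Its diameter is at most $3$. On $M'$, write $\alpha_1\wedge\dots\wedge\alpha_n=j\,\mathrm{vol}_g$. Since $0\le G\le\Id$,
\[
1\ge j^2=\det G\ge1-\tr(\Id-G),\qquad|\nabla j|\le\sum_i|\nabla\alpha_i| .
\]
Proposition \ref{prop:forms} and the eigenvalue bound following \eqref{eq:closed} give
\[
\Big(\fint_{M'}j\Big)^2\ge\fint_{M'}j^2-C\fint_{M'}|\nabla j|^2\ge1-C\kappa .
\]
As $|e^f-1|\le2\kappa$, it follows that $\int_{M'}j\di\nu_g=\int_{M'}je^f\di\mu\ne0$. So $M'\to\R^n/\Gamma$ has non-zero degree, and $\cA$ is onto. By equivariance, so is $u$.
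\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Consider any sequence of closed manifolds $(M^n,g_0)$ with diameter $1$, $b_1(M)=n$ and $\kato_1(M,g_0)\le\delta\to0$. By scaling, it suffices to prove the conclusions of both theorems for all large indices.

Proposition \ref{prop:time} yields $\kappa$-manifolds $(M,g,f)$ with $\kappa\to0$ and $e^{-6\delta}\dist_{g_0}\le\dist_g\le\dist_{g_0}$. From now on we work with $g$, and we use the notation of Sections \ref{sec:rig} and \ref{sec:alb}. The main point is that, for every fixed $R>0$ and all $x,y\in\widehat M$,
\begin{equation}\label{eq:iso}
|u(x)-u(y)|\le R\quad\Longrightarrow\quad\dist(x,y)\le|u(x)-u(y)|+o(1).
\end{equation}

\medskip
\textbf{Step 1.} We prove the inequality in \eqref{eq:iso} when $\dist(x,y)\le R$.

Let $F=\dist_x^2-|u-u(x)|^2$ and $w=\tr(\Id-G)$. Then $F\ge0$ and $F(x)=0$. Since $L|u-u(x)|^2=2\tr G$, inequality \eqref{eq:lap} gives
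\[
LF\le2\kappa+\kappa\dist_x^2+2w .
\]
The function $w$ is lifted from $M$, where $0\le w\le n$ and $\fint_Mw\le C\kappa$. So $P_sw\le\min(n,C\kappa s^{-n/2})$ by \eqref{eq:closed}, and \eqref{eq:Duh} yields
\[
P_1F(x)\le C\kappa+2\int_0^1\min(n,C\kappa s^{-n/2})\di s=o(1).
\]
By the lower bound in \eqref{eq:LY}, the average of $F$ over $B_{R+1}(x)$ is $o(1)$. On this ball $F$ is $4(R+1)$-Lipschitz. For fixed $\eta\in(0,1)$, the ball $B_\eta(y)$ fills a definite fraction of it, by \eqref{eq:vol}. Thus $F(y)\le4(R+1)\eta+o(1)$. As $\eta$ is arbitrary,
\[
\dist(x,y)-|u(x)-u(y)|\le\sqrt{F(y)}=o(1).
\]

\medskip
\textbf{Step 2.} We prove \eqref{eq:iso}. We use the Steinitz lemma \cite{GS}: \emph{finitely many vectors of $\R^n$ with norm at most $1$ and sum zero can be ordered so that all partial sums have norm at most $n$.}

Let $|u(x)-u(y)|\le R$. Choose $\gamma\in\Gamma$ with $\dist(\gamma.x,y)\le1$, so that $|\gamma|\le R+1$. Cut a path from $x$ to $\gamma.x$ into pieces of length at most $1$. Each cut point lies within distance $1$ of the orbit of $x$, so we can write
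\[
\gamma=\gamma_1+\dots+\gamma_k,\qquad\gamma_i\in\Gamma,\qquad|\gamma_i|\le\dist(x,\gamma_i.x)\le3 .
\]
Apply the Steinitz lemma to the vectors $(\gamma_i-\gamma/k)/6$. After reordering, all the partial sums $\sigma_i=\gamma_1+\dots+\gamma_i$ satisfy $|\sigma_i|\le R':=6n+R+1$.

Take the index so large that the error in Step 1, for the radius $R'+4$, is at most $1$. If $\dist(x,\sigma_i.x)\le R'+1$, then $\dist(x,\sigma_{i+1}.x)\le R'+4$, and Step 1 improves this to
\[
\dist(x,\sigma_{i+1}.x)\le|\sigma_{i+1}|+1\le R'+1 .
\]
By induction from $\sigma_0=0$, we get $\dist(x,\gamma.x)\le R'+1$. So $\dist(x,y)\le R'+2$, and Step 1 gives \eqref{eq:iso}.

\medskip
\textbf{Step 3.} Given $p,q\in M$, choose lifts $x,y$ with $|u(x)-u(y)|=\dist(\cA(p),\cA(q))$. This number is at most $\dist(p,q)\le1$, so by \eqref{eq:iso},
\[
\dist(\cA(p),\cA(q))\le\dist(p,q)\le\dist(x,y)\le\dist(\cA(p),\cA(q))+o(1).
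\]
Since $\cA$ is onto and $\dist_{g_0}=\dist_g+o(1)$ on $M$, the map $\cA$ is an $o(1)$-almost isometry from $(M,g_0)$ to $\R^n/\Gamma$. \qed

\section{Proof of Theorem \ref{B}}

We keep the sequence of Section \ref{sec:A}.

\medskip
\textbf{Step 1.} The covers $\widehat M$ satisfy \eqref{eq:V}.

Indeed, by Proposition \ref{prop:onto} and \eqref{eq:iso}, the set $u(B_R(x))$ contains a Euclidean ball of radius $R-o(1)$. The map $u$ is $1$-Lipschitz between manifolds of the same dimension, so it does not increase volume. Finally, $\mu\ge e^{-\kappa}\nu_g$.

\medskip
\textbf{Step 2.} The differential of $u$ is everywhere invertible.

Suppose that this fails along a subsequence. Then there are $x\in\widehat M$ and a unit vector $\xi\in\R^n$ such that the $1$-Lipschitz harmonic function $v=\langle\xi,u-u(x)\rangle$ vanishes to second order at $x$. The ratio $|v|/\dist_x^{3/2}$ tends to zero both at $x$ and at infinity. So it attains its maximum $Q$ at some point $y\ne x$. Put $r=\dist(x,y)$.

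By Proposition \ref{prop:onto} and \eqref{eq:iso}, $u$ takes the value $u(x)+\xi$ at a point of $B_2(x)$, and $v=1$ there. Hence $2^{-3/2}\le Q\le r^{-1/2}$, so $r\le8$.

Fix $\ell\in(0,1]$ and put $\lambda=r/\ell\le8/\ell$. The triples $(\widehat M,\lambda^{-2}g,f)$ are $(64\kappa/\ell^2)$-manifolds. They still satisfy \eqref{eq:V}: this follows from Step 1 for the radius $8R/\ell$ and from \eqref{eq:vol} for the radii $\lambda R\le8R/\ell$. In the rescaled metric we have $\dist(x,y)=\ell$, and the harmonic function $\tilde v=v/(Q\lambda^{3/2})$ satisfies $|\tilde v|\le\dist_x^{3/2}$, with equality at $y$. If $z$ is a midpoint of $x$ and $y$, Proposition \ref{prop:three} gives
\[
(1-2^{-1/2})\,\ell^{3/2}\le|\tilde v(y)|-2|\tilde v(z)|\le|\tilde v(x)+\tilde v(y)-2\tilde v(z)|\le C\ell^{7/4}+o(1).
\]
This is absurd if $\ell$ was chosen small enough in terms of $n$.

\medskip
\textbf{Step 3.} By Step 2, $\cA$ is a local diffeomorphism between closed manifolds, hence a covering map. It is onto on fundamental groups, so it is a diffeomorphism. By Remark \ref{rem:same}, this proves Theorem \ref{B}. \qed

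\begin{thebibliography}{CMT22b}

\bibitem[BBG94]{BBG}
P. B\'erard, G. Besson and S. Gallot, Embedding Riemannian manifolds by their heat kernel, \emph{Geom. Funct. Anal.} 4 (1994), 373--398.

\bibitem[Car19]{Carron}
G. Carron, Geometric inequalities for manifolds with Ricci curvature in the Kato class, \emph{Ann. Inst. Fourier} 69 (2019), 3095--3167.

\bibitem[CMT21]{CMT1}
G. Carron, I. Mondello and D. Tewodrose, Limits of manifolds with a Kato bound on the Ricci curvature, arXiv:2102.05940.

\bibitem[CMT22a]{CMT2}
G. Carron, I. Mondello and D. Tewodrose, Limits of manifolds with a Kato bound on the Ricci curvature. II, arXiv:2205.01956.

\bibitem[CMT22b]{CMT}
G. Carron, I. Mondello and D. Tewodrose, Torus stability under Kato bounds on the Ricci curvature, arXiv:2207.05419.

\bibitem[CMT23]{CMT3}
G. Carron, I. Mondello and D. Tewodrose, Kato meets Bakry-\'Emery, arXiv:2305.07428.

\bibitem[CC97]{CC}
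J. Cheeger and T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Differential Geom.} 46 (1997), 406--480.

\bibitem[CJN21]{CJN}
J. Cheeger, W. Jiang and A. Naber, Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below, \emph{Ann. of Math.} 193 (2021), 407--538.

\bibitem[CY81]{CY}
J. Cheeger and S.-T. Yau, A lower bound for the heat kernel, \emph{Comm. Pure Appl. Math.} 34 (1981), 465--480.

\bibitem[Col97]{Col}
T. H. Colding, Ricci curvature and volume convergence, \emph{Ann. of Math.} 145 (1997), 477--501.

\bibitem[Gal98]{Gallot}
S. Gallot, Volumes, courbure de Ricci et convergence des vari\'et\'es, S\'eminaire Bourbaki, Exp. 835, \emph{Ast\'erisque} 252 (1998), 7--32.

\bibitem[GS80]{GS}
V. S. Grinberg and S. V. Sevast'yanov, Value of the Steinitz constant, \emph{Funct. Anal. Appl.} 14 (1980), 125--126.

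\bibitem[JLZ16]{JLZ}
R. Jiang, H. Li and H. Zhang, Heat kernel bounds on metric measure spaces and some applications, \emph{Potential Anal.} 44 (2016), 601--627; arXiv:1407.5289.

\bibitem[LY86]{LY}
P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem[MMP22]{MMP}
I. Mondello, A. Mondino and R. Perales, An upper bound on the revised first Betti number and a torus stability result for RCD spaces, \emph{Comment. Math. Helv.} 97 (2022), 555--609.

\bibitem[Ros19]{Rose}
C. Rose, Li--Yau gradient estimate for compact manifolds with negative part of Ricci curvature in the Kato class, \emph{Ann. Global Anal. Geom.} 55 (2019), 443--449.

\bibitem[Sim97]{Simon}
L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem[WW09]{WW}
G. Wei and W. Wylie, Comparison geometry for the Bakry--Emery Ricci tensor, \emph{J. Differential Geom.} 83 (2009), 377--405.

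\bibitem[Yan09]{Yang}
N. Yang, A note on nonnegative Bakry--\'Emery Ricci curvature, \emph{Arch. Math.} 93 (2009), 491--496.

\end{thebibliography}
\end{document}
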